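\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{Shearer's dichotomy for point processes\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point process is one-dependent if its restrictions to sets at distance at least one are independent.
Hofer-Temmel, extending a theorem of Shearer, sorted the intensity measures of such processes into two phases.
Either some process hits a bounded set almost surely, or a single process minimises all conditional avoidance probabilities and keeps them positive.
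This note gives a short proof of this dichotomy on every complete separable metric space.
One binomial identity constructs the minimiser, and a maximum principle replaces the usual induction in the proof of its minimality.
The same principle yields the asymmetric continuum Lov\'asz Local Lemma.
\end{abstract}

\noindent Keywords: avoidance function; one-dependent point process; Shearer's point process; Lov\'asz Local Lemma; maximum principle

\tableofcontents

\section{Introduction}

Let $(\X,\delta)$ be a complete separable metric space.
A \emph{point process} (PP) $\xi$ is a random subset of $\X$ with finitely many points in each bounded set; in particular, all PPs here are simple.
It is \emph{$1$-dependent} if $\xi\cap A$ and $\xi\cap B$ are independent whenever the Borel sets $A$ and $B$ satisfy $\delta(A,B)\ge1$.
Poisson PPs and their sufficiently local modifications are examples.
Write $\xi(B)$ for the number of points in $B$.
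The \emph{intensity} of $\xi$ is the measure $B\mapsto\EE\,\xi(B)$, and its \emph{avoidance function} is $Q(B):=\PP(\xi(B)=0)$.
Let $\CC(M)$ be the class of laws of $1$-dependent PPs with intensity $M$.

On a finite graph, asking how small $Q$ can be in $\CC(M)$ is the problem behind the Lov\'asz Local Lemma (LLL)~\cite{EL}.
Shearer~\cite{Sh} solved it in terms of the independence polynomial $Z$ at negative weights, and Scott and Sokal~\cite{SS} tied his solution to the hard-core lattice gas.
The shortest proof of Shearer's bound known to me, by Harvey and Vondr\'ak~\cite{HV}, is an induction on the number of vertices.

Hofer-Temmel~\cite{HT} carried Shearer's dichotomy over to PPs.
His proof takes the monotonicity of $Z$ from the cluster expansion and Penrose's identity.
It obtains the extremal PP from an existence theorem for completely monotone set functions, after a study of iterated differences of $Z$.
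Minimality comes from Palm calculus, an induction on covering numbers with two nested expansions, and a passage to the limit.
The present proof needs none of these tools and has three steps.

First, a maximum principle gives minimality.
On a finite graph the whole argument is as follows.
Let $p_x$ be the intensity at $x$, let $A_x$ be the set of non-neighbours of $x\notin A$ in $A$, and suppose that $Z>0$.
The classical relations are
\[
 Z(A)-Z(A\cup\{x\})=p_xZ(A_x),\qquad Q(A)-Q(A\cup\{x\})\le p_xQ(A_x).
\]
Let $c$ be the largest value of $Q/Z$.
The function $D:=cZ-Q$ is non-negative and has a zero.
It is decreasing, because $D(A)-D(A\cup\{x\})\ge p_xD(A_x)\ge0$.
So it vanishes on the full vertex set, and $Q/Z$ is largest there.
Since this argument does not count vertices, it works in the continuum too.
Passing to the supremum of a ratio is a familiar device for elliptic equations~\cite{PW}, but I have not seen it applied to Shearer's recursion.
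Supersolutions of related recursions give convergence criteria for cluster expansions in~\cite{BFP,JK}.

Second, the extremal PP is written down through its finite-volume densities.
The formula is Shearer's in the discrete case.
In $\mathbb{R}^d$ it appears in the work of Ambartzumian and Sukiasian~\cite{AS} and of Kuna, Lebowitz and Speer~\cite{KLS} on realisability at low density; see also~\cite{Fr}.
Here one identity gives the normalisation of these densities, their avoidance function and the recursion for $Z$.

Third, if $Z$ is not positive, the intensity is lowered until the extremal PP exists and surely hits a bounded set, and independent points then restore it.
This plan is the one of~\cite{HT}.
The intermediate value theorem suffices to carry it out.

Pairs of points at distance exactly one need some care, which leads to the set $H$ in Section~\ref{sec_gf}.
Section~\ref{sec_example} shows that this is unavoidable in general spaces and corrects a point in~\cite{HT}.

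Section~\ref{sec_results} states the results.
Sections~\ref{sec_onedep} to~\ref{sec_proofs} prove the dichotomy, and the last two sections are supplements.
Statement numbers in~\cite{HT} refer to the arXiv version.

\section{Results}
\label{sec_results}

All subsets of $\X$ below are Borel.
Throughout, $M$ is a measure which is finite on bounded sets and has no atom of mass above one.
A larger atom would make $\CC(M)$ empty.

\subsection{The two phases}

The main result is~\cite[Theorem 1]{HT}.

\begin{Thm}
\label{thm_dichotomy}
Exactly one of the following holds.
\begin{itemize}
\item \emph{Zero phase.}
There are $\xi\in\CC(M)$ and a bounded set $B$ with $M(B)>0$ and $\PP(\xi(B)=0)=0$.
\item \emph{Positive phase.}
There is a unique $\mu\in\CC(M)$ such that, for all $\xi\in\CC(M)$ and all bounded $A$ and $B$,
\[
 \PP(\xi(B)=0\mid\xi(A)=0)\ \ge\ \PP(\mu(B)=0\mid\mu(A)=0)\ >\ 0 .
\]
The conditioning events have positive probability.
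\end{itemize}
\end{Thm}

\subsection{The generating function}
\label{sec_gf}

Call a rectangle $A\times B$ \emph{separated} if $\delta(A,B)\ge1$.
Fix a finite measure equivalent to the product measure $M^2$.
Among the countable unions of separated rectangles, one has maximal mass: take the union of a maximising sequence.
Let $H\subseteq\X^2$ be this set together with its mirror image.
It has two properties.
\begin{itemize}
\item[(H1)] $H$ is a symmetric Borel subset of $\{\delta\ge1\}$ and contains every separated rectangle up to an $M^2$-null set.
\item[(H2)] $H$ is a countable union of separated rectangles.
\end{itemize}

In the usual examples, $H$ is just $\{\delta\ge1\}$ up to a null set.
Indeed, countably many separated products of balls cover $\{\delta>1\}$, and $\{a\}\times\{y:\delta(a,y)\ge1\}$ is separated for each atom $a$.
So it suffices that $\{\delta=1\}$ is null for the square of the diffuse part of $M$.
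This covers all countable spaces and all absolutely continuous intensities on $\mathbb{R}^d$.

A tuple or a PP is \emph{$H$-hard-core} if every pair of its points lies in $H$.
Its points then have mutual distance at least one.
Let $h$ be the indicator function of $H$-hard-core tuples, with $h=1$ on tuples of length $0$ or $1$.
For a set $B$, a point $x$ and a tuple $\bx=(x_1,\dots,x_n)$, put
\[
 B_x:=\{y\in B:(x,y)\in H\},\qquad B_{\bx}:=B\cap B_{x_1}\cap\dots\cap B_{x_n}.
\]

\begin{Def}
For bounded $B$, let
\[
 Z(B)=Z(B,M):=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{B^n}h\,\dd M^n .
\]
\end{Def}

The series is dominated by that of $e^{M(B)}$.
Hence $Z$, like every avoidance function, is continuous along increasing sequences of sets with bounded union.
Also, $Z(\emptyset)=1$.
The statements $Z\ge0$ and $Z>0$ refer to all bounded sets.

\subsection{Shearer's point process}

The next three theorems identify the phases and the minimiser.
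They correspond to~\cite[Theorems 3, 4 and 6]{HT}.

\begin{Thm}
\label{thm_spp}
If $Z\ge0$, then $\CC(M)$ contains an $H$-hard-core PP $\eta_M$ with avoidance function $Z$.
Conversely, every $H$-hard-core PP in $\CC(M)$ has avoidance function $Z$.
\end{Thm}

The PP $\eta_M$ is \emph{Shearer's PP}.

\begin{Thm}
\label{thm_min}
Suppose that $Z\ge0$.
Let $\xi\in\CC(M)$, and let $A$ and $B$ be bounded with $Z(A)>0$.
Then $\PP(\xi(A)=0)\ge Z(A)$ and
\[
 \PP(\xi(B)=0\mid\xi(A)=0)\ge\frac{Z(A\cup B)}{Z(A)} .
\]
\end{Thm}

\begin{Thm}
\label{thm_zero}
If $B$ is bounded and $Z(B)\le0$, then $\PP(\xi(B)=0)=0$ for some $\xi\in\CC(M)$.
\end{Thm}

Thus $M$ is in the positive phase if and only if $Z>0$, and then $\mu=\eta_M$.

\subsection{Two supplements}

Call a set \emph{small} if its diameter is less than one.
Let $U(x):=\X\setminus\X_x$, which is the open unit ball around $x$ when $H=\{\delta\ge1\}$.
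The maximum principle also gives the asymmetric LLL of~\cite[Theorem 10]{HT}.

\begin{Thm}
\label{thm_lll}
Let $L$ be a measure which is finite on bounded sets.
Suppose that every small set $C$ satisfies
\[
 \int_C e^{L(U(x)\setminus C)}\,M(\dd x)\le1-e^{-L(C)} .
\]
Then $Z>0$, and $Z(A\cup B)/Z(A)\ge e^{-L(B\setminus A)}$ for all bounded $A$ and $B$.
\end{Thm}

A second notion of dependence is considered in~\cite{HT}.
A PP with intensity $M$ is \emph{weakly $1$-dependent} if, for $M$-almost every $x$, its Palm law at $x$ and its own law agree on the region $\{y:\delta(x,y)\ge1\}$.

\begin{Thm}
\label{thm_weak}
Theorems~\ref{thm_dichotomy} and~\ref{thm_spp} to~\ref{thm_lll} also hold with $H:=\{\delta\ge1\}$ and with the weakly $1$-dependent PPs of intensity $M$ in place of $\CC(M)$.
The PPs constructed in Theorems~\ref{thm_spp} and~\ref{thm_zero} are then $1$-dependent in both senses.
\end{Thm}

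\section{One-dependent PPs}
\label{sec_onedep}

Apart from Kolmogorov's extension theorem and the existence of Poisson PPs, the proof of the dichotomy uses one standard fact, due to R\'enyi and M\"onch~\cite[Section 9.2]{DVJ}.
\begin{itemize}
\item[(R)] The events $\{\xi(B)=0\}$, with $B$ bounded, form a $\pi$-system generating the $\sigma$-algebra of a simple PP $\xi$.
\end{itemize}
So the avoidance function $Q$ determines the law.
Likewise, $\xi$ is $1$-dependent as soon as $Q(A\cup B)=Q(A)Q(B)$ for all bounded $A$ and $B$ with $\delta(A,B)\ge1$.

\begin{Prop}
\label{prop_ineq}
Let $\xi\in\CC(M)$ have avoidance function $Q$.
For bounded $A$ and $C$,
\begin{equation}
\label{eq_ineq}
 Q(A)-Q(A\cup C)\le\int_C Q(A_x)\,M(\dd x).
\end{equation}
Equality holds if $\xi$ is $H$-hard-core and $C$ is small and disjoint from $A$.
\end{Prop}

\begin{proof}
Let $T$ be the number of points $x\in\xi\cap C$ with $\xi(A_x)=0$.
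Then $T$ is at least the indicator of $\{\xi(A)=0,\ \xi(C)\ge1\}$, and it equals this indicator under the additional assumptions.
It remains to show that
\begin{equation}
\label{eq_mean}
 \EE\,T=\int_C Q(A_x)\,M(\dd x).
\end{equation}
Replace $H$ by the union of the first $k$ rectangles in (H2).
Then $C$ splits into finitely many pieces $S$, on each of which $A_x$ is a constant set $A'$ with $\delta(S,A')\ge1$.
By $1$-dependence, such a piece contributes $\EE[\xi(S)\one\{\xi(A')=0\}]=M(S)Q(A')$ to both sides of~\eqref{eq_mean}.
Let $k\to\infty$ and use dominated convergence.
\end{proof}

\begin{Prop}
\label{prop_fill}
If $N\le M$ and $\zeta\in\CC(N)$, then some $\xi\in\CC(M)$ contains $\zeta$.
\end{Prop}

\begin{proof}
Let $\varphi$ be a Poisson PP whose intensity is the diffuse part of $M-N$.
Let $\beta$ contain each atom $a$ of $M$ independently with probability $p_a\in[0,1]$, where
\[
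 (1-N(\{a\}))(1-p_a)=1-M(\{a\}).
\]
Take $\zeta$, $\varphi$ and $\beta$ independent.
Their union $\xi$ is $1$-dependent, as each of them is.
It contains an atom $a$ with probability $M(\{a\})$.
Off the atoms it is almost surely the disjoint union of $\zeta$ and $\varphi$.
So its intensity is $M$.
\end{proof}

\section{The generating function and its recursion}

\subsection{A binomial identity}

\begin{Prop}
\label{prop_gf}
For bounded $A\subseteq B$,
\begin{equation}
\label{eq_binom}
 Z(A)=\sum_{n=0}^\infty\frac1{n!}\int_{(B\setminus A)^n}h(\bx)\,Z(B_{\bx})\,M^n(\dd\bx).
\end{equation}
For bounded $A$ and small $C$ disjoint from $A$,
\begin{equation}
\label{eq_rec}
 Z(A)-Z(A\cup C)=\int_C Z(A_x)\,M(\dd x).
\end{equation}
For bounded $A$ and $B$ with $\delta(A,B)\ge1$,
\begin{equation}
\label{eq_mult}
 Z(A\cup B)=Z(A)Z(B).
\end{equation}
\end{Prop}

\begin{proof}
Since $h$ is bounded and symmetric, the binomial theorem gives, for finite signed measures $\nu$ and $\rho$,
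\[
 \sum_{k}\frac1{k!}\int h\,\dd(\nu+\rho)^k
 =\sum_{n,m}\frac1{n!\,m!}\iint h(\bx,\by)\,\rho^m(\dd\by)\,\nu^n(\dd\bx),
\]
with absolute convergence.
Take $\nu=M|_{B\setminus A}$ and $\rho=-M|_B$.
The left side is $Z(A)$.
On the right side, integrating over $\by$ and summing over $m$ yields $h(\bx)Z(B_\bx)$.
This is~\eqref{eq_binom}.

For $B=A\cup C$, the terms with $n\ge2$ in~\eqref{eq_binom} vanish, and $B_x=A_x$ for $x\in C$.
This is~\eqref{eq_rec}.

For~\eqref{eq_mult}, take $\nu=-M|_A$ and $\rho=-M|_B$.
By (H1), $h(\bx,\by)=h(\bx)h(\by)$ almost everywhere.
\end{proof}

\subsection{The maximum principle}

\begin{Lem}
\label{lem_max}
Let $\Lambda$ be bounded.
Let $F$ and $G$ be bounded real functions on the Borel subsets of $\Lambda$, continuous along increasing sequences, with $F(\emptyset)=G(\emptyset)=1$ and $\inf G>0$.
Suppose that, for all $A\subseteq\Lambda$ and all small $C\subseteq\Lambda\setminus A$,
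\begin{align*}
 F(A)-F(A\cup C)&\le\int_C F(A_x)\,M(\dd x),\\
 G(A)-G(A\cup C)&\ge\int_C G(A_x)\,M(\dd x),
\end{align*}
with measurable integrands.
Then $F/G$ attains its maximum at $\Lambda$.
In particular, $F(\Lambda)\ge G(\Lambda)$.
\end{Lem}

\begin{proof}
Let $c:=\sup F/G\in[1,\infty)$ and $D:=cG-F$.
Then $D\ge0$, and $\inf D=0$ because $G$ is bounded.
The hypotheses give
\[
 D(A)-D(A\cup C)\ge\int_C D(A_x)\,M(\dd x)\ge0 .
\]
So adding a small set never increases $D$.
By separability, $\Lambda\setminus A$ is a countable disjoint union of small sets.
Hence $D(\Lambda)\le D(A)$ for every $A\subseteq\Lambda$.
Thus $D(\Lambda)=0$, that is, $F(\Lambda)/G(\Lambda)=c$.
\end{proof}

\section{Proof of the dichotomy}
\label{sec_proofs}

\subsection{Existence and characterisation}

\begin{proof}[Proof of Theorem~\ref{thm_spp}]
Suppose that $Z\ge0$, and let $B$ be bounded.
On the tuples of points of $B$, of all lengths $n\ge0$, consider the non-negative measure
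\begin{equation}
\label{eq_density}
 \frac1{n!}\,h(\bx)\,Z(B_\bx)\,M^n(\dd\bx).
\end{equation}
By~\eqref{eq_binom}, the tuples avoiding a set $A\subseteq B$ have mass $Z(A)$.
In particular, the total mass is $Z(\emptyset)=1$.
Forgetting the order of the points gives an $H$-hard-core PP on $B$ with avoidance function $Z$.

By (R), these laws are consistent under restriction.
Kolmogorov's theorem, applied along a sequence of growing balls, extends them to an $H$-hard-core PP $\eta_M$ on $\X$ with avoidance function $Z$.
It is $1$-dependent by~\eqref{eq_mult}.
A small set $C$ holds at most one of its points, so $\EE\,\eta_M(C)=1-Z(C)=M(C)$.
Hence its intensity is $M$.

The converse is not needed for Theorem~\ref{thm_dichotomy}.
By Proposition~\ref{prop_ineq}, the avoidance function $Q$ of an $H$-hard-core PP in $\CC(M)$ obeys the recursion~\eqref{eq_rec}.
If $Q$ and $Z$ agree on the subsets of a bounded set $B$, they therefore agree on the subsets of $B\cup C$ for every small $C$.
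Starting from $B=\emptyset$, they agree on finite unions of small sets, and by continuity on all bounded sets.
\end{proof}

\subsection{Minimality}

\begin{proof}[Proof of Theorem~\ref{thm_min}]
Let $Q$ be the avoidance function of $\xi$.
By Theorem~\ref{thm_spp}, $Z$ is an avoidance function too, and so it is decreasing.
In view of~\eqref{eq_ineq} and~\eqref{eq_rec}, Lemma~\ref{lem_max} applies to $F=Q$ and $G=Z$ on every bounded $\Lambda$ with $Z(\Lambda)>0$.
The choice $\Lambda=A$ gives $Q(A)\ge Z(A)>0$.
If $Z(A\cup B)>0$, the choice $\Lambda=A\cup B$ gives
\[
 \frac{Q(A\cup B)}{Q(A)}\ge\frac{Z(A\cup B)}{Z(A)} .
\]
If $Z(A\cup B)=0$, this inequality is trivial.
\end{proof}

\subsection{The zero phase}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
For $t\in[0,1]$, let $g(t):=\inf_{A\subseteq B}Z(A,tM)$.
Termwise differentiation shows that all the functions $t\mapsto Z(A,tM)$ have Lipschitz constant at most $M(B)e^{M(B)}$.
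So $g$ is continuous.
Since $g(0)=1$ and $g(1)\le0$, there is a $t$ with $g(t)=0$.

Put $N:=tM|_B$.
The set $H$ satisfies (H1) and (H2) for $N$ as well, and $Z(A,N)=Z(A\cap B,tM)\ge0$ for all bounded $A$.
Theorem~\ref{thm_spp} provides $\eta_N\in\CC(N)$.
Its avoidance function is decreasing, so
\[
 \PP(\eta_N(B)=0)=\inf_{A\subseteq B}Z(A,N)=g(t)=0 .
\]
By Proposition~\ref{prop_fill}, some $\xi\in\CC(M)$ contains $\eta_N$, and then $\PP(\xi(B)=0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_dichotomy}}

If $Z>0$, then $\mu:=\eta_M$ satisfies the inequalities of the positive phase, by Theorems~\ref{thm_spp} and~\ref{thm_min}.
Taking $A=\emptyset$ shows that any two minimisers have the same avoidance function, and hence the same law.
Otherwise, Theorem~\ref{thm_zero} gives $\xi\in\CC(M)$ and a bounded $B$ with $\PP(\xi(B)=0)=0$, and $M(B)=\EE\,\xi(B)\ge1$.
This is the zero phase.
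The two phases exclude each other, again by taking $A=\emptyset$.
\qed

\section{Proof of the LLL}

\begin{proof}[Proof of Theorem~\ref{thm_lll}]
Let $G(A):=e^{-L(A)}$.
If $C$ is small and disjoint from a bounded set $A$, then $A\setminus A_x\subseteq U(x)\setminus C$.
Therefore
\[
 \int_C G(A_x)\,M(\dd x)\le G(A)\int_C e^{L(U(x)\setminus C)}\,M(\dd x)\le G(A)-G(A\cup C).
\]
Lemma~\ref{lem_max} applies to this $G$ and $F=Z$ on every bounded $\Lambda$.
It gives $Z(\Lambda)\ge G(\Lambda)>0$ and, for $\Lambda=A\cup B$, the bound on the ratio.
\end{proof}

\section{Additional material}

\subsection{Weak dependence}

\begin{proof}[Proof of Theorem~\ref{thm_weak}]
Let $H:=\{\delta\ge1\}$, which satisfies (H1).
By the definition of Palm laws, $\xi$ is weakly $1$-dependent if and only if, for all measurable $f\ge0$,
\begin{equation}
\label{eq_weak}
 \EE\sum_{x\in\xi}f(x,\xi\cap\X_x)=\int\EE f(x,\xi\cap\X_x)\,M(\dd x).
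\end{equation}
Property (H2) and the $1$-dependence of an arbitrary member of the class served only to prove~\eqref{eq_mean}, which is a special case of~\eqref{eq_weak}.
The two constructions still give $1$-dependent PPs, so it remains to check~\eqref{eq_weak} for them.

Consider $\eta=\eta_M$.
For $x\in B$ and $\by\in B^m$,
\[
 h(x,\by)\,Z(B_{(x,\by)})=\one\{\by\in(B_x)^m\}\,h(\by)\,Z((B_x)_\by).
\]
Singling out one coordinate in~\eqref{eq_density} thus gives
\[
 \EE\sum_{x\in\eta\cap B}f(x,\eta\cap B_x)=\int_B\EE f(x,\eta\cap B_x)\,M(\dd x).
\]
As the bounded set $B$ is arbitrary, \eqref{eq_weak} follows.

Consider $\xi=\eta_N\cup\varphi\cup\beta$ from Theorem~\ref{thm_zero}.
The part of~\eqref{eq_weak} at an atom $a$ says that $\{a\in\xi\}$ is independent of $\xi\cap\X_a$.
This holds because $\xi$ is $1$-dependent.
Off the atoms, the sum in~\eqref{eq_weak} splits into sums over $\eta_N$ and over $\varphi$.
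Both PPs satisfy~\eqref{eq_weak} with their own intensities, the Poisson PP by Mecke's formula~\cite[Theorem 4.1]{LP}.
In each sum, condition on the other two components, and add the results.
\end{proof}

\subsection{Pairs at distance exactly one}
\label{sec_example}

In~\cite{HT}, the function $Z$ is always built from $\{\delta\ge1\}$, and Proposition~13 there asserts that $1$-dependence implies weak $1$-dependence.
In full generality this implication fails, as does the resulting criterion for the positive phase of $\CC(M)$.

Let $K\subseteq[0,1]$ be closed and nowhere dense, with positive Lebesgue measure.
Make $\X:=[0,1]\times\{0,1\}$ a compact metric space by setting
\[
 \delta((s,i),(t,i)):=\tfrac12|s-t|,\qquad
 \delta((s,0),(t,1)):=1-\tfrac14\operatorname{dist}(s-t,K).
\]
Let $M$ be half of Lebesgue measure on each of the two intervals.
Non-empty sets at distance at least one lie in different intervals, and the differences $s-t$ of their points lie in $K$.
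By Steinhaus' theorem~\cite{St}, the difference set of two sets of positive measure contains an interval.
So one of the two sets is null.

Consequently, every PP with intensity $M$ is $1$-dependent.
This includes a single point with law $M$, which never avoids $\X$ and puts $M$ in the zero phase.
However, $\{\delta\ge1\}$ has positive $M^2$-measure.
The single point is therefore not weakly $1$-dependent, and the series built from $\{\delta\ge1\}$ equals
\[
 1-M(B)+\tfrac12M^2\bigl(B^2\cap\{\delta\ge1\}\bigr),
\]
which is positive for every $B$.
In contrast, $H$ is null, and $Z(B)=1-M(B)$ detects the zero phase.
The dichotomy itself holds for both classes, by Theorems~\ref{thm_dichotomy} and~\ref{thm_weak}.

\end{document}
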